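# Maximal Peltier effect in a tunnel junction between superfluid Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two superfluid Fermi gases prepared at different densities develop a temperature difference when they exchange atoms through a tunnel junction. This Peltier effect has been computed numerically on the BCS side of the BCS-BEC crossover. Here we determine its size analytically. We show that the relative temperature imbalance cannot exceed a Carnot limit, the ratio of bias to gap. At low temperature we obtain its maximum over the whole time evolution in closed form, on both sides of the mean-field crossover and for any ratio of bias to temperature. For positive chemical potential the effect is caused by the density dependence of the gap, and it cools the dilute reservoir. It reaches the Carnot limit, whatever the ratio of bias to temperature, at the coupling where $d\Delta/d\mu=1$, namely $(k_Fa)^{-1}\approx-0.14$. We also find the temperature ratio produced by a finite density ratio. At unitarity it equals the Carnot limit.

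## I. Introduction

A particle current pumps heat when the junction that carries it selects energies. A filter transmitting a single energy does so reversibly and sets the Carnot limit for the process [1]. Superconducting gaps provide good filters. A biased junction between two different superconductors cools the electrode with the smaller gap, most strongly when the voltage matches the gap difference [2–4]. The same junction can act as a heat engine [5]. In metals the gaps are material constants, and the voltage has to be tuned to them.

In cold atomic gases, thermoelectric transport has been observed in normal [6] and strongly interacting [7–9] reservoirs, and Peltier cooling has been proposed for normal gases [10]. Linear coefficients have been calculated above the transition [11] and for superconducting point contacts [12]. Recent numerical studies give the nonlinear entropy or heat current to all orders in the transparency, for equal gaps that are small compared with the Fermi energy [13,14]. These calculations [11–14] take the states of the reservoirs as given.

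The work closest to ours is that of Sekera, Bruder, and Belzig [15], who followed two finite superfluid reservoirs in time. They found numerically that the maximal induced temperature imbalance grows towards unitarity, but obtained no formula for it. To our knowledge, neither its largest possible value nor the best coupling has been determined since.

In this paper we answer both questions. The mechanism is that a density imbalance in an atomic gas produces a gap difference *proportional to the bias*. The matching condition of Refs. [2–4] thereby becomes a condition on the interaction strength alone. We derive a bound valid at all times, a closed formula for the maximal relative temperature imbalance at low temperature, and the temperature ratio reached at large density imbalance.

Section II sets up the transport equations. Section III contains the three results and their derivations, and Sec. IV discusses their scope.

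## II. Model

We use the setup of Ref. [15]. Two homogeneous reservoirs $j=L,R$ have equal volumes and the same scattering length $a$, and are coupled by a constant tunneling amplitude $\eta$. Each is in internal equilibrium, with particle number $N_j$ and temperature $T_j$ ($k_B=1$). Its chemical potential $\mu$ and order parameter $\Delta$ solve the generalized BCS equations [16]

$$
\begin{aligned}
\frac{\pi\sqrt{\varepsilon_F}}{k_Fa}&=\int_0^\infty d\varepsilon\,\sqrt\varepsilon\left[\frac1\varepsilon-\frac{\tanh(E_\varepsilon/2T)}{E_\varepsilon}\right],\\
\frac43\varepsilon_F^{3/2}&=\int_0^\infty d\varepsilon\,\sqrt\varepsilon\left[1-\frac{\varepsilon-\mu}{E_\varepsilon}\tanh\frac{E_\varepsilon}{2T}\right],
\end{aligned}\tag{1}
$$

where $E_\varepsilon=\sqrt{(\varepsilon-\mu)^2+\Delta^2}$. The excitation gap is $g=\Delta$ for $\mu>0$ and $g=\sqrt{\mu^2+\Delta^2}$ for $\mu<0$.

Let $\rho(\varepsilon)\propto\sqrt\varepsilon$ be the normal density of states per spin, with $\rho=0$ for $\varepsilon<0$. Summing the coherence factors over the two branches $\varepsilon=\mu\pm s$ gives the tunneling density of states

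$$
A(\mu+\omega)=\sum_\pm\frac{|\omega\pm s|}{2s}\,\rho(\mu\pm s),\qquad s=\sqrt{\omega^2-\Delta^2}.\tag{2}
$$

It vanishes for $|\omega|<g$. Near the particle ($+$) and hole ($-$) edges it behaves as

$$
A\big(\mu\pm(g+w)\big)=Z_\pm\,w^{\nu-1/2}\,[1+O(w)].\tag{3}
$$

For $\mu>0$ one finds $\nu=0$ and $Z_+=Z_-$. For $\mu<0$ one finds $\nu=1$ and $Z_\pm\propto g\pm|\mu|$.

To order $|\eta|^2$, the dc particle and energy currents are

$$
\begin{pmatrix}I\\ I_{\mathcal E}\end{pmatrix}=\int dE\begin{pmatrix}1\\ E\end{pmatrix}\mathcal T(E)\,(f_L-f_R),\qquad \mathcal T=\frac{4\pi|\eta|^2}{\hbar}A_LA_R ,\tag{4}
$$

with Fermi functions $f_j$. As in Ref. [15], we omit the pair and interference currents. They oscillate at the frequency $2(\mu_L-\mu_R)/\hbar$ and average out when $\eta\to0$ at fixed bias.

The energy of a reservoir changes by $d\mathcal E_j=C_j\,dT_j+e_j\,dN_j$, where $C_j>0$ is the heat capacity and $e_j=\mu_j-T_j(\partial\mu_j/\partial T_j)_N$. The balance equations are therefore

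$$
\dot N_L=-\dot N_R=-I,\qquad C_L\dot T_L=-Q_L,\qquad C_R\dot T_R=Q_R,\tag{5}
$$

$$
Q_j=\int dE\,\mathcal T(E)\,(E-e_j)\,(f_L-f_R).\tag{6}
$$

Two details differ from the equations printed in Ref. [15]. First, that work assigns the whole spectral weight at each energy to one branch. For $\mu>0$ this gives the same leading edge singularity as Eq. (2). Second, its temperature equation corresponds to $e_j=0$. The term $e_j$ is required by the first law and makes Eq. (5) independent of the zero of energy. Our formulas are thus not meant to reproduce the curves of Ref. [15].

We write $\delta$ for a difference $L-R$ and a bar for an arithmetic mean. With $\beta_j=1/T_j$, the relative temperature imbalance is

$$y=\delta T/\bar T=(\beta_R-\beta_L)/\bar\beta .$$

Setting $u_j=\beta_j(E-\mu_j)$, we have the identity

$$
f_L-f_R=\frac{\sinh(X/2)}{2\cosh(u_L/2)\cosh(u_R/2)},\qquad X=u_R-u_L=\bar\beta\,[\delta\mu+y(E-\bar\mu)].\tag{7}
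$$

Equation (5) conserves the total energy. The total entropy grows at the rate $\int dE\,\mathcal T X(f_L-f_R)\ge0$.

For $\mu>0$ the currents diverge logarithmically when two band edges coincide. Our arguments do not require uniqueness of the evolution at such points. They apply to every absolutely continuous solution of Eq. (5).

## III. Time evolution of the system

We start from $T_L=T_R=T_0$ and a particle imbalance $\delta N_0>0$, which creates a bias $\delta\mu_0>0$. Since Joule heating changes the mean temperature, we measure the Peltier effect by $y$ rather than by $\delta T$.

**Upper limit.** Suppose that both reservoirs are gapped, that $|\delta\mu|<g_L+g_R$, and that $|e_j-\mu_j|<g_j$. The last condition holds at low temperature. Then $\mathcal T$ vanishes on the interval between $\min_j(\mu_j-g_j)$ and $\max_j(\mu_j+g_j)$. This interval contains $e_L$, $e_R$ and $\bar\mu$. The distance from $\bar\mu$ to its nearer end is

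$$
G=\bar g+\tfrac12\min_\pm|\delta\mu\pm\delta g|\ \ge\ \bar g .\tag{8}
$$

Our first result is that, as long as these conditions hold,

$$
|y(t)|\le\max_{t'\le t}\frac{|\delta\mu(t')|}{G(t')} .\tag{9}
$$

To prove it, suppose that $y>|\delta\mu|/G$. By Eq. (7), $f_L-f_R$ then has the sign of $E-\bar\mu$ at every transmitted energy. So does $E-e_j$. Hence $Q_L,Q_R>0$, so $T_L$ falls, $T_R$ rises, and $y$ decreases. The case $y<-|\delta\mu|/G$ is symmetric. Thus $|y|$ can grow only while $|y|\le|\delta\mu|/G$, and Eq. (9) follows from $y(0)=0$.

The argument uses neither Eq. (1) nor the shape of $\mathcal T$ outside the gap. The equality $|y|=|\delta\mu|/G$ is the condition $X=0$ for a reversible filter [1] at distance $G$ from $\bar\mu$. We therefore call it the Carnot limit.

To first order in $\delta N_0$, the bound can be written in terms of the initial bias. Let $\kappa=(\partial N/\partial\mu)_T$. The total entropy lies below its equilibrium value by $(\delta N^2/\kappa+C\,\delta T^2/T)/4T$. Since the entropy cannot decrease, $|\delta N|\le\delta N_0$. Inserting $\delta\mu=\delta N/\kappa+(\partial\mu/\partial T)_N\,\delta T$ into Eq. (9) gives

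$$
\max_t|y|\le\frac{\delta\mu_0}{g-T_0|(\partial\mu/\partial T)_N|},\tag{10}
$$

at any temperature at which the denominator is positive.

**Closed form at low temperature.** We now fix a coupling with $\mu\ne0$ and let $T_0\to0$ at fixed $b_0=\delta\mu_0/2T_0$. Unless they carry an index, $g$, $\kappa$ and $Z_\pm$ refer to $T=0$ and the mean density. Define

$$
D=\left.\frac{dg}{d\mu}\right|_{a,\,T=0}\tag{11}
$$

and, with the modified Bessel function $K_\nu$,

$$
\begin{gathered}
\Pi(b)=\frac{\operatorname{artanh}(p\tanh b)}{b},\qquad p=\frac{W_--W_+}{W_-+W_+},\\
W_\pm=Z_\pm^2\,z_\pm^\nu K_\nu(z_\pm),\qquad z_\pm=|1\pm D|\,b .
\end{gathered}\tag{12}
$$

We show below that $D=1$ occurs only for $\mu>0$. In that case $W_-=\infty$, and we set $p=\Pi=1$.

Our main result is as follows. In a first stage, during which the bias and the mean temperature are unchanged to leading order, $y$ goes from zero to $[\Pi(b_0)+o(1)]\,\delta\mu_0/g$. Over the whole evolution,

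$$
\boxed{\ \max_{t\ge0}|y(t)|=\frac{\delta\mu_0}{g}\left[\sup_{0<b\le b_0}|\Pi(b)|+o(1)\right].\ }\tag{13}
$$

The derivation has four steps.

*Step 1: constraints from the first and second laws.* Write $\mathcal E=\mathcal E_0(N)+U(N,T)$, where the ground-state energy $\mathcal E_0$ is convex with $\mathcal E_0''=1/\kappa$. In BCS theory at low temperature, $U$ and the entropy equal $e^{-g/T}$ times powers of $T$. The thermal shifts of $\mu$ and $g$ are $O(U/N)$.

Energy conservation keeps $\delta N^2/4\kappa+U_L+U_R$ constant, up to terms of order $\delta N^4$. The initial thermal energy is exponentially small, whereas $\delta N_0^2\propto T_0^2$. Hence, at all times, $|\delta N|\le\delta N_0[1+o(1)]$ and $U_j=O(\delta\mu_0^2)$. It follows that $T_j\to0$ uniformly in time and that

$$
\delta\mu=\frac{\delta N}{\kappa}+O(\delta\mu_0^2),\qquad \delta g=D\,\frac{\delta N}{\kappa}+O(\delta\mu_0^2).\tag{14}
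$$

Equation (9) applies and gives $|y|\le[1+o(1)]\,\delta\mu_0/g$.

Two further facts will be needed. As long as the temperatures have stayed $O(T_0)$, the $U_j$ are exponentially small, so $\delta\mu=\delta\mu_0[1+o(1)]$. Also, the total entropy cannot fall, so the larger temperature is at least $T_0[1-o(1)]$. Because $y\to0$, the same is true of the smaller one.

*Step 2: heat currents.* For the instantaneous state let

$$T=1/\bar\beta,\qquad b=\delta\mu/2T,\qquad \theta=\bar g\,y/2T .$$

Then $\theta/b=\bar g\,y/\delta\mu$, and Step 1 gives $|b|\le b_0[1+o(1)]$. Consider states with $|\theta|\le2|b|$, and for the moment put $z_\pm=|\delta\mu\pm\delta g|/2T$.

The two transmitted bands are $E=\bar\mu\pm(\bar g+w)$ with $w\ge z_\pm T$. On them, Eqs. (3) and (7) give

$$
\begin{aligned}
A_LA_R&\simeq Z_\pm^2\,(w^2-z_\pm^2T^2)^{\nu-1/2},\\
E-e_j&\simeq\pm\bar g,\\
f_L-f_R&\simeq2e^{-(\bar g+w)/T}\sinh\!\big[b\pm\theta(1+w/\bar g)\big].
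\end{aligned}
$$

The Boltzmann factor confines the integrals to $w=O(T)$, where each of these relations has relative error $o(1)$. The hyperbolic sine is $O(|b|)$, and dropping $w/\bar g$ in it changes it by $o(|b|)$. The substitution $w=zT\cosh\tau$ yields, for $\nu=0,1$,

$$
\int_{zT}^\infty dw\,(w^2-z^2T^2)^{\nu-1/2}e^{-w/T}=T^{2\nu}z^\nu K_\nu(z).\tag{15}
$$

This integral is familiar from thermally activated tunneling in metals [17]. The two bands therefore contribute to $Q_j$ in proportion to $W_+\sinh(\theta+b)$ and $W_-\sinh(\theta-b)$. Their sum is

$$
Q_j=J\Big\{\cosh\theta\cosh b\,\big[\tanh\theta-p\tanh b\big]+o(|b|)\Big\},\tag{16}
$$

where

$$J=\frac{8\pi|\eta|^2}{\hbar}\,\bar g\,T^{2\nu}e^{-\bar g/T}(W_++W_-)>0 .$$

The error is uniform, including at small $b$ and small $z_\pm$.

Whenever $|\delta\mu|$ is at least a fixed fraction of $\delta\mu_0$, Eq. (14) gives $\delta g/\delta\mu=D+o(1)$. For $D\neq1$, the quantity $p$ in Eq. (16) then agrees with Eq. (12), evaluated at $|b|$, up to $o(1)$. This is uniform in $b$, because the logarithmic derivative of $z^\nu K_\nu(z)$ with respect to $\ln z$ is bounded for bounded $z$. For $D=1$ the same holds when $|b|$ is bounded away from zero, since $z_-\to0$ and $p\to1$.

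Consequently, for any fixed $\zeta>0$ and small enough $T_0$, both $Q_j$ have the sign of $\theta-b\,\Pi(|b|)$ whenever this difference exceeds $\zeta|b|$ in modulus.

*Step 3: the right side of Eq. (13) is not exceeded.* For $D=1$ this was shown in Step 1. For $D\ne1$, call the supremum $\Pi_*$ and suppose that $|y|>(\Pi_*+\zeta)\,\delta\mu_0/g$ at some time.

If $|y|>|\delta\mu|/G$, then $|y|$ is decreasing by the proof of Eq. (9). Otherwise $|\delta\mu|\ge G|y|$ is a fixed fraction of $\delta\mu_0$, and $|\theta|\le|b|$, so Step 2 applies. Since $|\delta\mu|\le\delta\mu_0[1+o(1)]$, we have $|\theta/b|\ge|\Pi(|b|)|+\zeta/2$. Both $Q_j$ then have the sign of $y$, and again $|y|$ is decreasing. Hence $|y|$ never passes $(\Pi_*+\zeta)\,\delta\mu_0/g$.

*Step 4: every value $\Pi(b_1)$ with $0<b_1\le b_0$ is reached.* Let $t_1$ be the first time at which $b\le b_1$. This time is finite. Otherwise the system would stay in a compact set of states with $\delta\mu$ bounded away from zero. The entropy production has a positive lower bound on that set, whereas the entropy is bounded.

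Up to $t_1$ we have $T\le\delta\mu/2b_1=O(T_0)$, so $\delta\mu=\delta\mu_0[1+o(1)]$ by Step 1.

From $t_1$ on, as long as $|\theta-b_1\Pi(b_1)|>\zeta$, Eq. (16) makes the two temperatures move monotonically in opposite directions, driving $\theta$ towards $b_1\Pi(b_1)$. Because $y=O(T_0/g)$ at all times, each temperature changes only by a relative amount $O(T_0/g)$. Thus $\delta\mu$ and $b$ keep their values up to relative errors $o(1)$, and Eq. (16) remains applicable with the same $p$.

For given $T_0$, the rates $|Q_j|/C_j$ are bounded away from zero during this process, so it ends after a finite time. Since $\zeta$ is arbitrary, $y$ reaches $[\Pi(b_1)+o(1)]\,\delta\mu_0/g$. The choice $b_1=b_0$, for which $t_1=0$, is the first stage. Together with Step 3, this proves Eq. (13).

**Dependence on the interaction.** It remains to evaluate $D$. Let $x=\mu/\Delta$, $R=\sqrt{1+x^2}$ and $m=(1+x/R)/2$, and let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals with parameter $m$. We use the zero-temperature results of Ref. [18]:

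$$
\begin{aligned}
I_5&=\int_0^\infty\frac{q^2\,dq}{[(q^2-x)^2+1]^{3/2}}=\sqrt R\,[\mathbf E-(1-m)\mathbf K],\\
I_6&=\int_0^\infty\frac{q^2(q^2-x)\,dq}{[(q^2-x)^2+1]^{3/2}}=\frac{\mathbf K}{2\sqrt R},\\
\frac{\Delta}{\varepsilon_F}&=(xI_5+I_6)^{-2/3},\qquad
\frac1{k_Fa}=-\frac4\pi\,\frac{xI_6-I_5}{(xI_5+I_6)^{1/3}} .
\end{aligned}\tag{17}
$$

The coupling $(k_Fa)^{-1}$ decreases monotonically with $x$. Differentiating the gap equation at fixed $a$ gives

$$
D_0\equiv\frac{d\Delta}{d\mu}=\frac{I_6}{I_5}=\frac{\sqrt{m(1-m)}\,\mathbf K}{\mathbf E-(1-m)\mathbf K}.\tag{18}
$$

The denominator equals $m\int_0^{\pi/2}\cos^2\!\phi\,(1-m\sin^2\phi)^{-1/2}d\phi$, which is less than $m\mathbf K$. Therefore

$$D_0>\sqrt{(1-m)/m}=R-x .$$

For $\mu<0$, this inequality shows that $D=(x+D_0)/R>1$.

For $\mu>0$ we have $D=D_0$. Differentiation of Eq. (17) gives $2R^2I_5'=xI_5+I_6$ and $2R^2I_6'=I_5-xI_6$, so that

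$$2R^2D_0'=1-2xD_0-D_0^2 .$$

The right side is negative, because its positive root is $R-x<D_0$. Thus $D$ increases strictly, from zero in the BCS limit to $2.19$ at $\mu=0$, and equals one at exactly one coupling. That coupling solves $\mathbf E/\mathbf K=1-m+\sqrt{m(1-m)}$. Tabulated elliptic integrals give

$$
m\approx0.876,\qquad \mu/\Delta\approx1.14,\qquad (k_Fa)^{-1}\approx-0.14 .\tag{19}
$$

For $\mu>0$, $\Pi$ is positive and is an increasing function of the ratio $K_0(|1-D|b)/K_0((1+D)b)>1$. For $D<1$ this ratio increases with $D$, since $K_0$ is decreasing. For $D>1$ it decreases with $D$, since $K_0$ is log-convex.

Hence, at fixed $b_0$, the signal in units of $\delta\mu_0/g$ grows from the BCS limit up to the coupling (19), attains the Carnot limit there, and then declines. The growth towards unitarity, a trend seen in Ref. [15], therefore ends before unitarity is reached. For example, $\Pi(1)\approx0.42$, $1$ and $0.85$ at $(k_Fa)^{-1}=-1$, $-0.14$ and $0$.

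For $\mu>0$, Eq. (17) also gives

$$\frac{\delta\mu_0}{g}=\frac23\,\frac{x+D}{1+D^2}\,\frac{\delta N_0}{N},$$

where $N$ is the mean number per reservoir. At the optimum, $\max|y|\approx0.71\,\delta N_0/N$.

The origin of the optimum is simple. At $D=1$ the hole edge $\mu-\Delta$ is stationary with respect to the density. The singular hole edges of the two reservoirs then stay aligned, and the junction acts as a single-energy filter.

The sign is opposite to that in an ideal Fermi gas. There $\mathcal T\propto E$, and the Sommerfeld expansion of Eq. (6) at $\delta T=0$ gives $Q_L=\pi^2T^2\mathcal T'\delta\mu/6>0$, so the dense reservoir cools.

At weak bias, Eq. (12) reduces to

$$
\Pi\simeq\frac{\ln|(1+D)/(1-D)|}{2\ln(1/b)}\quad(\mu>0,\ D\ne1),\qquad
\Pi\to-\frac{2g|\mu|}{g^2+\mu^2}\quad(\mu<0).
$$

The first expression is not analytic in the bias. The second shows that the weak-bias effect changes sign at $\mu=0$, and that it approaches the Carnot limit again in the BEC limit.

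We can also find how much the dilute reservoir is cooled in the first stage. By Eq. (16), $Q_L=Q_R[1+o(1)]$ during this stage, and the number of transferred atoms is exponentially small. Hence $U_L+U_R$ is conserved up to a relative error $o(1)$. In addition,

$$U_L/U_R\simeq e^{\beta_Rg_R-\beta_Lg_L}\simeq e^{2\theta-2Db_0},$$

and $S_R\simeq U_R/T_0$. As $\theta$ goes from $0$ to $b_0\Pi(b_0)$, the entropy of the dilute reservoir is multiplied by

$$
\frac{S_R}{S_R(0)}\simeq\frac{1+e^{-2Db_0}}{1+e^{2[\Pi(b_0)-D]b_0}} .\tag{20}
$$

At the optimum this equals $1/(1+\tanh b_0)$. An imbalance $\delta N_0/N$ of order $T_0/\varepsilon_F$ thus removes up to half of the entropy. The junction must then be closed, before Joule heating takes over.

**Large imbalance.** Finally, we keep $N_L>N_R$ fixed and let $T_0\to0$. Since $\kappa,D>0$, we have $\mu_L>\mu_R$ and $g_L>g_R$. Assume $\delta\mu<g_L+g_R$ and $\delta g\ne\delta\mu$. Then $r=T_R/T_L$ falls from one to $r_*+o(1)$, where

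$$
r_*=\frac{\max(g_R,\ g_L-\delta\mu)}{g_L},\tag{21}
$$

and it stays there while the temperatures are of order $T_0$.

To see this, write $Q_j=F_L-F_R$ with $F_i=\int dE\,\mathcal T\,|E-e_j|\,n_i$. Here $n_i=f_i$ on the upper band and $n_i=1-f_i$ on the lower band. The distance from $\mu_i$ to the nearest transmitted energy is $g_L$ for $i=L$ and $r_*g_L$ for $i=R$. Up to powers of the temperatures, $F_L\sim e^{-g_L/T_L}$ and $F_R\sim e^{-r_*g_L/T_R}$, so

$$
\ln\frac{F_R}{F_L}=\frac{g_L}{T_R}\,(r-r_*)+O\!\left(\ln\frac{g_L}{T_0}\right).
$$

For $r>r_*+\zeta$, therefore, $T_L$ rises and $T_R$ falls. Both remain between $r_*T_0$ and $T_0/r_*$. The thermal energies stay exponentially small, so energy conservation keeps the $N_j$ fixed. As in Step 4, $r$ reaches $r_*+\zeta$ in a finite time. For $r<r_*-\zeta$ both heat currents reverse, which proves the statement.

When $\delta g<\delta\mu$, Eq. (21) gives $r_*=g_R/g_L$. This is the threshold known for metallic junctions with fixed gaps [5].

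When $\delta g>\delta\mu$, Eq. (8) gives $G=g_L-\delta\mu/2$, and $r_*$ corresponds exactly to $y=\delta\mu/G$. The bound (9) is then attained. This happens whenever both reservoirs lie beyond the coupling (19).

At unitarity $\mu/\Delta\approx0.860$, so the assumptions hold for every density ratio, and

$$
\frac{T_R}{T_L}\to1-\frac\mu\Delta\left[1-\left(\frac{N_R}{N_L}\right)^{2/3}\right].\tag{22}
$$

A density ratio of two gives $T_R/T_L\approx0.68$. The ratio does not depend on the heat capacities, which only decide how the change is shared. For equal volumes it arises mostly from heating of the dense reservoir, whose heat capacity is exponentially smaller.

## IV. Conclusion

We have determined the size of the Peltier effect between tunnel-coupled Fermi superfluids. The relative temperature imbalance obeys the Carnot bound (9). At low temperature its maximum is given by Eq. (13) on both sides of the crossover. The bound is attained for any ratio of bias to temperature at $(k_Fa)^{-1}\approx-0.14$, and for any density ratio at unitarity.

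Equation (9) is exact within the tunneling model. Equations (13) and (20)–(22) are low-temperature limits within mean-field theory. We have not treated the regime near the transition, the broadening of the gap edges, or higher orders in the transparency. Mean-field theory also omits the collective excitations that govern the thermodynamics at the lowest temperatures and on the BEC side.

The optimum is nevertheless likely to survive. The first stage relies only on edges of the form (3) and on thermal corrections that are $o(T^2)$, which phonons satisfy. Unequal edge weights, such as those produced by an energy-dependent barrier, change $Z_+/Z_-$ but not the value $\Pi=1$ at $D=1$. At unitarity, scale invariance gives $D=\Delta/\mu$, and the measured values $\Delta\approx0.44\,\varepsilon_F$ [19] and $\mu\approx0.376\,\varepsilon_F$ [20] put this above one. Since $D\to0$ in the BCS limit, we expect the real gas to have an optimal coupling on the BCS side as well. Locating it would measure where the gap and the chemical potential grow at the same rate.
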